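# EXACT THRESHOLD FOR THE DECAY OF THE MONOPOLE EXCITATION IN THE LJ-13 CLUSTER

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the linear stability of the monopole oscillation of the 13-atom Lennard-Jones icosahedron at every amplitude, keeping the full potential and all degrees of freedom. The oscillation is stable for excitation energies below $E_c=1.84577(2)\,\epsilon$ and unstable at every higher energy at which it exists. The threshold is the unique root of an explicit continued-fraction equation and corresponds to about 6.7 K in argon. The instability is a period doubling in the fourfold tangential mode $G_g$. It sets in where the potential well is still strictly convex, so other minima play no part in its onset. Below $E_c$, outside a set of energies of Hausdorff dimension zero, the oscillation survives every sufficiently small disturbance for an exponentially long time. Above $E_c$, a disturbance can grow to finite size in a logarithmic time. The proofs use no simulation.

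## I. INTRODUCTION

A collective oscillation of a finite system lasts only as long as its energy stays out of the other degrees of freedom. The classical $Ar_{13}$ cluster is a simple system in which to ask when this fails. Its twelve outer atoms can move radially in unison, and symmetry makes this monopole, or breathing, motion an exact solution.

Salian, Behera and Ramamurthy [1] found by molecular dynamics that the motion is undamped up to a kinetic temperature $T_s\approx7.0$ K and damped above it. They attributed the change to the cluster leaving the well of the global minimum and visiting other minima. Mehra and Ramaswamy [2] quote the threshold as $0.150\,\epsilon$ per atom. They also report that, below it, a small random distortion gives a very small positive Lyapunov exponent. Similar simulations were later made for 147 atoms [3].

It is well known that a symmetric oscillation can excite less symmetric modes parametrically. Chechin, Gnezdilov and Zekhtser [4] discuss this mechanism and obtain numerical thresholds for Lennard-Jones octahedra. Poggi and Ruffo [5] reduce the corresponding problem for the Fermi–Pasta–Ulam chain to Lamé equations. We also recall a parametric interpretation of the $Ar_{13}$ data in a later paper of Salian (J. Chem. Phys., 1998), which we have not been able to consult. We claim no priority for the qualitative mechanism.

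To our knowledge, it has not been proved that the threshold exists or is unique, nor has it been located rigorously. Simulations cannot exclude narrow unstable windows below it or stable windows above it. In this article we settle these points, identify the responsible mode, and obtain lifetimes for the full nonlinear motion.

Section II reduces the linearized dynamics exactly to Ince equations. Section III states the results, compares them with the simulations and gives the proofs. Section IV is a summary.

## II. ANALYTICAL PROCEDURE

**The monopole orbit.** We take the atomic mass, $\epsilon$ and $2^{1/6}\sigma$ as units, so the pair potential is $r^{-12}-2r^{-6}$. One atom is at the origin and twelve are at $R\mathbf n_i$, where the $\mathbf n_i$ are the unit vertices of a regular icosahedron. There are four classes of pairs, with separations $R\rho$:

- 12 spokes, with $\rho=1$;
- 6 diameters, with $\rho=2$;
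- two classes of 30 pairs, with $\mathbf n_i\cdot\mathbf n_j=\gamma=\pm1/\sqrt5$ and $\rho^2=2(1-\gamma)$.

For $n=6,12$ put

$$h=1+2^{-n-1},\quad s=\sum_\gamma\rho^{-n-2},\quad d=\sum_\gamma5\gamma\rho^{-n-2},\quad A_n=h+5s-d .$$

Then

$$(h,s,d,A_n)=\begin{cases}(16386,\ 8125,\ 18125,\ 38886)/16384,&n=12,\\ (258,\ 175,\ 375,\ 758)/256,&n=6.\end{cases}$$

The potential energy is

$$12(A_{12}R^{-12}-2A_6R^{-6})=U(x^{-12}-2x^{-6}),$$

where $x=R/R_0$, $R_0^6=A_{12}/A_6$ and $U=287282/6481=44.32680\ldots$

With $R_0/\sqrt U$ as the unit of time, the energy $E$ above the minimum obeys $E/U=6\dot x^2+(x^{-6}-1)^2$. For $0<E<U$ the motion is therefore a periodic orbit $\Gamma_E$, given by

$$y\equiv x^{-6}=1+\eta\cos\theta,\qquad \dot\theta=\sqrt6\,y^{7/6},\qquad \eta=\sqrt{E/U}. \tag{1}$$

For $E\ge U$ the expansion is unbounded.

**The linearized motion.** Given a displacement of the atoms, let $\mathbf w$ be the relative displacement of a pair and $\mathbf e$ the unit vector along that pair. For each class define the quadratic forms $L=\sum(\mathbf e\cdot\mathbf w)^2$ and $W=\sum|\mathbf w|^2$. With $\kappa=n+2$, put

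$$K_n=\sum_{\rm classes}\rho^{-n-2}(\kappa L-W),\qquad P=\frac{K_{12}}{A_{12}},\quad Q=\frac{K_6}{A_6},\quad M=P-Q .$$

The Hessian is $12(R^{-14}K_{12}-R^{-8}K_6)$, so a small displacement $\xi$ obeys $\ddot\xi+(Px^{-14}-Qx^{-8})\xi=0$. Taking $\theta$ as the independent variable gives, exactly,

$$\mathcal L\xi\equiv6y\,\xi''+7y'\xi'+(Py-Q)\xi=0. \tag{2}$$

This is a matrix form of Ince's equation [6]. Substituting $\xi=\sum c_ke^{ik\theta}$ gives the three-term recurrence

$$(M-6k^2)c_k+q\big[(P-\alpha_k)c_{k-1}+(P-\beta_k)c_{k+1}\big]=0, \tag{3}$$

$$q=\eta/2,\qquad \alpha_k=(k-1)(6k+1),\qquad \beta_k=(k+1)(6k-1).$$

Solutions with Floquet multiplier $+1$ have integer $k$. Those with multiplier $-1$ have half-integer $k$.

**Symmetry blocks.** The radial displacements of the outer atoms span $A_g+T_{1u}+H_g+T_{2u}$. The tangential ones span $T_{1g}+G_g+H_g+T_{1u}+G_u+H_u$. We include the central atom and remove translations, rotations and the monopole. This leaves 32 *transverse* coordinates,

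$$H_u+G_g+G_u+T_{2u}+2H_g+2T_{1u}.$$

Equation (2) thus splits into copies of four scalar equations and two $2\times2$ systems. We now calculate their coefficients, using displacement fields of unit norm.

Scalar functions on the vertices, of types $A_g,T_{1u},H_g,T_{2u}$, have adjacency eigenvalues $\lambda=5,\,5\gamma,\,-1,\,-5\gamma$ in class $\gamma$. Applying this to the Cartesian components of a field gives $W$. With the central atom fixed, $W=1$ on the spokes, and the other values are:

| Type of the components | Fields | $W_\gamma$ | $W$ on diameters |
|---|---|---|---|
| $T_{1u}$ (linear in $\mathbf n$) | $A_g,T_{1g},H_g$ | $5-5\gamma$ | 2 |
| $H_g$ | $T_{1u},T_{2u},G_u,H_u$ | 6 | 0 |
| $T_{2u}$ | $G_g,H_g$ | $5+5\gamma$ | 2 |

On the spokes, $L$ is the squared norm of the radial part. On the diameters it is twice that for $g$ fields and zero for $u$ fields.

It remains to find $L_\gamma$. Let $\mathbf f$ be the unit vector along $\mathbf n_i+\mathbf n_j$, and let $S$ be symmetric and traceless with ${\rm tr}\,S^2=1$. Schur orthogonality gives, for sums over the 30 pairs,

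$$\sum(\mathbf eS\mathbf e)^2=4,\qquad \sum(\mathbf eS\mathbf e)(\mathbf fS\mathbf f)=-2,\qquad \sum\big((\mathbf e\times\mathbf f)S\mathbf e\big)^2=3 .$$

1. A radial field $u_i\mathbf n_i$ has $\mathbf e\cdot\mathbf w=\rho(u_i+u_j)/2$, so $L_\gamma=(1-\gamma)(5+\lambda)/2$. This equals $3-5\gamma$ for $T_{2u}$, $2$ for $T_{1u}$, and $2-2\gamma$ for $H_g$.

2. A uniform displacement $\mathbf v$ of the outer atoms, $|\mathbf v|=1$, lies in the kernel of $L_\gamma$. Its radial and tangential parts have squared norms 4 and 8. Hence $L_\gamma=1$ for tangential $T_{1u}$, and $L_\gamma=3$ for $(3(\mathbf v\cdot\mathbf n)\mathbf n-\mathbf v)/\sqrt{24}$. The latter is our second $T_{1u}$ basis vector. The first moves the outer atoms by $\mathbf v/\sqrt{156}$ and the central atom by $-12\mathbf v/\sqrt{156}$. It affects only the spokes.

3. The $H_u$ field $\sqrt{5/12}\,\mathbf n\times S\mathbf n$ has $(\mathbf e\cdot\mathbf w)^2=\frac13((\mathbf e\times\mathbf f)S\mathbf e)^2$. Hence $L_\gamma=1$.

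4. For $H_g$, let $r=\sqrt{5/8}\,(\mathbf nS\mathbf n)\mathbf n$, and let $\tau$ be the corresponding tangential field. We use the basis
$$a=S\mathbf n/2=\sqrt{2/5}\,r+\sqrt{3/5}\,\tau,\qquad b=\sqrt{3/5}\,r-\sqrt{2/5}\,\tau .$$
For $a$ we have $\mathbf e\cdot\mathbf w=\frac\rho2\,\mathbf eS\mathbf e$. For $r$ we have $\mathbf e\cdot\mathbf w=\frac\rho2\sqrt{5/8}\,[(1+\gamma)\mathbf fS\mathbf f+(1-\gamma)\mathbf eS\mathbf e]$. Thus $L_\gamma(a,a)=2-2\gamma$ and $L_\gamma(a,r)=\sqrt{5/32}\,\rho^2(1-3\gamma)$. With item 1 and $\gamma^2=1/5$, this gives
$$L_\gamma(a,b)=-\sqrt6\,\gamma,\qquad L_\gamma(b,b)=L_\gamma(\tau,\tau)=2+2\gamma .$$

5. The trace of $L_\gamma$ over tangential fields is $60(1-\rho^2/4)=30(1+\gamma)$. It is shared equally by the two parities, because $L_\gamma$ does not couple antipodal atoms. Rotations contribute zero. Subtracting the values above leaves $L_\gamma=(5+5\gamma)/4$ for $G_g$ and $(7+15\gamma)/4$ for $G_u$.

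Table I collects the result.

**Table I.** Exact blocks.

| Block | $K_n$ | $38886\,P$ | $379\,Q$ |
|---|---|---|---|
| $H_u$ | $\kappa s-1-6s$ | 48616 | 47 |
| $G_g$ | $\kappa(5s+d)/4-h-5s-d$ | 130489 | 496 |
| $G_u$ | $\kappa(7s+3d)/4-1-6s$ | 324241 | 1697 |
| $T_{2u}$ | $\kappa(1+3s-d)-1-6s$ | 251742 | 971 |
| $H_g$, 11 | $(2\kappa/5-1)A_n$ | $894378/5$ | $4169/5$ |
| $H_g$, 12 | $\kappa\sqrt6\,(h-d)/5$ | $-24346\sqrt6/5$ | $-468\sqrt6/5$ |
| $H_g$, 22 | $\kappa(3h+10s+2d)/5-h-5s-d$ | $1957532/5$ | $9326/5$ |
| $T_{1u}$, 11 | $13(\kappa-3)/3$ | $2342912/3$ | $8320/3$ |
| $T_{1u}$, 12 | $\kappa\sqrt{26}/3$ | $229376\sqrt{26}/3$ | $1024\sqrt{26}/3$ |
| $T_{1u}$, 22 | $\kappa(2/3+3s)-1-6s$ | $1287100/3$ | $6389/3$ |

Table II gives the same data in an orthonormal eigenbasis of $M$, whose eigenvalues are $m_j$. The number $\nu_j=\sqrt{m_j/6}$ is the harmonic frequency in units of the monopole frequency.

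**Table II.** Values rounded to three decimals.

| Mode | $m_j$ | $P_{jj}$ | $\lvert P_{12}\rvert$ | $\nu_j$ |
|---|---|---|---|---|
| $H_u$ | 1.126 | 1.250 | – | 0.433 |
| $G_g$ | 2.047 | 3.356 | – | 0.584 |
| $G_u$ | 3.861 | 8.338 | – | 0.802 |
| $T_{2u}$ | 3.912 | 6.474 | – | 0.807 |
| lower $H_g$ | 2.368 | 4.727 | 0.880 | 0.628 |
| upper $H_g$ | 5.179 | 9.941 | 0.880 | 0.929 |
| lower $T_{1u}$ | 2.530 | 4.719 | 1.870 | 0.649 |
| upper $T_{1u}$ | 15.650 | 26.398 | 1.870 | 1.615 |

## III. RESULTS AND DISCUSSION

We call a block *stable* if all its solutions are bounded. We call $\Gamma_E$ *linearly stable* if all six transverse blocks are stable.

**Theorem 1.** Let $p=130489/38886$ and $m=p-496/379$. The equation

$$m-\tfrac32-(p+2)q=\cfrac{(p-3)(5-p)\,q^2}{\frac{27}2-m-\cfrac{(20-p)(24-p)\,q^2}{\frac{75}2-m-\cdots}} \tag{4}$$

whose general term is given in (7) below, has exactly one root $q_c$ in $(0,\frac12)$. The energy $E_c=4Uq_c^2$ satisfies

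$$1.84575<E_c<1.84579 .$$

(a) For $0<E<E_c$, the orbit $\Gamma_E$ is linearly stable.

(b) For every $E_c<E<U$, the $G_g$ block has a multiplier $-e^{\Lambda}$ with $\Lambda>0$. As $E\downarrow E_c$, the ratio $\Lambda/\sqrt{E-E_c}$ has a finite positive limit.

(c) For $E\le1.954$, all other blocks are stable. Moreover, the Hessian is positive definite on the 33 vibrational coordinates at every point of $\Gamma_E$.

For the nonlinear motion we measure phase-space distances in the center-of-mass frame and modulo rotations. The constants below may depend on $E$.

**Theorem 2.** (a) Let $E_c<E<U$. There are $d_0,C>0$ such that, for every small $\delta$, some trajectory starts within $\delta$ of $\Gamma_E$ and reaches distance $d_0$ from it within time $C\log(1/\delta)$.

(b) For every $E\in(0,E_c)$ outside a set of Hausdorff dimension zero, there are $a,C,\delta_0>0$ with the following property. Every trajectory starting within $\delta<\delta_0$ of $\Gamma_E$ stays within $C\delta$ of it for $|t|\le\exp(\delta^{-a})$.

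Some observations precede the proofs.

1. The threshold is $0.14198\,\epsilon$ per atom, about 5% below the simulated value. For $\epsilon=1.67\times10^{-14}$ erg, the total energy is $-5.457\times10^{-14}$ erg/atom, against $-5.444\times10^{-14}$ in [1]. At the energy reported there, $G_g$ is the only unstable mode.

2. By (1), the kinetic energy is $E\sin^2\theta$, with time average $\frac E2[1-\frac{91}{288}\eta^2+O(\eta^4)]$. With 33 degrees of freedom this gives $T_s\approx6.7$ K. This lies between the consecutive temperatures 5.64 K and 7.04 K shown in Fig. 5 of [1].

3. By Theorem 1(c), the potential is strictly convex in the vibrational coordinates on a convex neighborhood of the whole critical orbit. The icosahedron is the only stationary point in that neighborhood. The onset of decay therefore requires no visit to another minimum, contrary to the explanation in [1].

4. The mode that becomes unstable is not the softest one, $H_u$, although $H_u$ is also the closest to half the monopole frequency.

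5. The disturbance in Theorem 2(b) may break every symmetry and may change the energy and angular momentum.

### Exclusion of the other resonances

**Lemma 1.** For $0\le\eta\le0.21$, no transverse block has multiplier $+1$, and no block other than $G_g$ has multiplier $-1$.

*Proof.* Work in the basis of Table II. Choose weights $w_{k,j}=w_{-k,j}$ equal to 1, with these exceptions:

- $w_{1/2,j}=10$ for every mode except upper $T_{1u}$;
- $w_{1/2,j}=2$ and $w_{3/2,j}=4$ for upper $T_{1u}$;
- $w_{1,j}=2$ for upper $H_g$.

Let $j'$ be the other mode in the block of $j$, if there is one. Define

$$S_{k,j}=\frac{|P_{jj}-\alpha_k|w_{k-1,j}+|P_{jj}-\beta_k|w_{k+1,j}+|P_{12}|(w_{k-1,j'}+w_{k+1,j'})}{|m_j-6k^2|\,w_{k,j}} .$$

Then $S_{-k,j}=S_{k,j}$. Table II gives the following upper bounds, which allow for its rounding.

| $k$ | 0 | 1 | 2 | 1/2 | 3/2 | 5/2 |
|---|---|---|---|---|---|---|
| $H_u$ | 4.1 | 2.1 | 2.0 | 9.2 | 4.6 | 2.0 |
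| $G_g$ | 4.3 | 2.6 | 1.8 | – | – | – |
| $G_u$ | 4.9 | 4.7 | 1.5 | 4.7 | 4.7 | 1.7 |
| $T_{2u}$ | 3.9 | 4.8 | 1.7 | 3.7 | 3.0 | 1.8 |
| lower $H_g$ | 6.4 | 3.3 | 1.9 | 9.1 | 2.5 | 1.9 |
| upper $H_g$ | 8.8 | 7.2 | 1.7 | 3.8 | 8.4 | 1.8 |
| lower $T_{1u}$ | 6.1 | 4.0 | 1.9 | 7.8 | 2.2 | 2.1 |
| upper $T_{1u}$ | 3.8 | 4.9 | 2.9 | 6.1 | 8.2 | 1.7 |

For $k\ge3$, all the weights involved are 1, both $\alpha_k$ and $\beta_k$ exceed $P_{jj}$, and $\alpha_k+\beta_k=12k^2-2$. Hence $S_{k,j}\le12k^2/(6k^2-16)<3$.

Suppose a nonzero solution of an excluded type exists. Its Fourier coefficients tend to zero, so $|c_{k,j}|/w_{k,j}$ attains a positive maximum. At that index, (3) gives $1\le qS_{k,j}\le0.105\times9.2<1$, a contradiction. ∎

**Lemma 2.** A block with no multiplier $\pm1$ for $0\le\eta\le\eta_1$ is stable throughout this interval. Its multipliers are $e^{\pm2\pi i\nu_j(\eta)}$, with real-analytic functions $\nu_j(\eta)$ such that $\nu_j(0)=\nu_j$.

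*Proof.* We use Krein's signature argument [7]. The Hermitian form ${\rm Im}(y^{7/6}\bar\xi\cdot\xi')$ is nondegenerate and is conserved by (2). At $\eta=0$ it is positive on the span of the solutions $e^{i\nu_j\theta}$.

Within each block, the numbers $e^{2\pi i\nu_j}$ lie on the same side of the real axis. Indeed, all four $\nu_j$ in the $2\times2$ blocks have fractional part in $(\frac12,1)$. Let $X(\eta)$ be the spectral subspace of the monodromy for that open half-plane.

Consider the values of $\eta$ for which no multiplier is real and the form is positive on $X$. There the monodromy is unitary on $X$ and on $\bar X$, so the block is stable. This set contains 0 and is open.

It is also closed in $[0,\eta_1]$. At a limit point the multipliers lie on the unit circle and differ from $\pm1$. So $X$ is continuous there, and the form is nonnegative on it. Since $X$ and $\bar X$ are complementary and orthogonal for the form, the form is nondegenerate on $X$, hence positive.

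Analyticity follows from Rellich's theorem that the eigenvalues of an analytic one-parameter family of unitary matrices can be labelled analytically [8]. ∎

### The critical mode: proof of Theorem 1

In the $G_g$ block, $P=p=3.3556807\ldots$ and $M=m=2.0469735\ldots$ We first find all $\eta\in(0,1)$ with multiplier $-1$.

Equation (2) is even in $\theta$, so we may take $c_{-k}=\pm c_k$. For positive half-integers put $c_k=(-1)^{k-1/2}b_k$. The rows $k\ge3/2$ of (3) become

$$b_k=q\,\frac{(\alpha_k-p)b_{k-1}+(\beta_k-p)b_{k+1}}{6k^2-m}. \tag{5}$$

Both coefficients on the right are positive. Their sum is less than $2q=\eta$, because $\alpha_k+\beta_k-2p=2(6k^2-m)-2(1+Q)$ and $Q>0$.

For given $b_{1/2}$, Eq. (5) is therefore a contraction on bounded sequences. If $b_{1/2}=0$ the solution vanishes, so we set $b_{1/2}=1$. Iteration expresses each $b_k$ as a convergent power series in $q$ with nonnegative coefficients, and $b_k>0$. Taking the supremum of (5) over indices $\ge k$ gives $b_k\le\eta b_{k-1}$. The Fourier series thus converges geometrically.

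The remaining row, $k=1/2$, reads

$$F_\pm(q)\equiv m-\tfrac32\pm(p+2)q-(p-3)\,q\,b_{3/2}(q)=0. \tag{6}$$

Since $b_{3/2}<1$, we have $F_+>0$, so there is never an even antiperiodic solution. Since $p>3$, the derivative of $F_-$ is strictly negative, so $F_-$ has at most one zero.

The ratios $r_k=b_k/b_{k-1}\in(0,\eta]$ satisfy

$$r_k=\frac{q(\alpha_k-p)}{6k^2-m-q(\beta_k-p)r_{k+1}} . \tag{7}$$

This turns $F_-=0$ into (4). The convergents correspond to truncations of (5), whose solutions increase to $b_k$.

For $0.1020\le q\le0.1021$, we start from $0<r_{7/2}<0.21$ and apply (7) twice:

$$0.059<r_{5/2}<0.062,\qquad 0.01477<r_{3/2}<0.01480 .$$

Hence $F_-=m-\frac32-Bq$ with $5.360934<B<5.360945$. This is positive at $q=0.102029$ and negative at $q=0.102030$. Therefore

$$0.204058<\eta_c\equiv2q_c<0.204060,$$

which gives the stated bounds on $E_c$.

Part (a) and the first assertion of (c) now follow from Lemmas 1 and 2, since $0.21^2U>1.954$. The Hessian is a positive multiple of $M+(y-1)P$. For $|y-1|\le0.21$, Table II shows that this matrix has a positive, strictly dominant diagonal. The same holds for the monopole, where $M=6$ and $P=13$. This completes (c).

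For (b), let $v$ and $u$ be the even and odd $G_g$ solutions, normalized by $v(0)=1$ and $y(0)^{7/6}u'(0)=1$. By reflection symmetry, the trace $\Delta$ of the monodromy satisfies

$$\Delta+2=4y(\pi)^{7/6}\,v(\pi)\,u'(\pi). \tag{8}$$

At $\eta=0$ the frequency is $0.584$, so $v(\pi)<0$ and $u>0$ on $(0,\pi]$. Both properties persist for $\eta\le0.21$. Indeed, $v(\pi)=0$ would give an even antiperiodic solution. The zeros of $u$ are simple, so they can enter $(0,\pi]$ only through $\pi$. But $u(\pi)=0$ would give a periodic solution, contrary to Lemma 1.

Put $\psi=\sum_{k>0}c_k\sin k\theta$. By construction,

$$\mathcal L\psi=F_-\sin(\theta/2),\qquad \psi(0)=\psi'(\pi)=0,\qquad \psi(\pi)=\sum b_k>0 .$$

The operator $y^{1/6}\mathcal L$ is formally self-adjoint, and Green's identity gives

$$-6y(\pi)^{7/6}\psi(\pi)\,u'(\pi)=F_-\int_0^\pi y^{1/6}u\,\sin(\theta/2)\,d\theta .$$

Together with (8), this shows that on $[0,0.21]$ the function $\Delta+2$ equals $F_-$ times a positive continuous function. So $\Delta+2$ has a simple zero at $\eta_c$ and is negative just above it.

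By (6), $\Delta+2$ has no other zero in $(0,1)$. Hence $\Delta<-2$ on all of $(\eta_c,1)$. Finally, $2\cosh\Lambda=-\Delta$, and the simplicity of the zero gives the square-root law. ∎

### Arithmetic of the frequencies

Linear stability still allows energy transfer through resonances of higher order. We show that these affect only an exceptional set of energies. Call $\nu\in\mathbb R^8$ *Diophantine* if, for some $c,\tau>0$,

$$|k\cdot\nu+l|\ge c\,(|k|+|l|)^{-\tau}\quad\text{for all nonzero }(k,l)\in\mathbb Z^8\times\mathbb Z .$$

**Lemma 3.** The nine distinct harmonic frequencies $\sqrt6,\sqrt{m_1},\dots,\sqrt{m_8}$ are linearly independent over $\mathbb Q$. Consequently $\nu(0)$ is Diophantine.

*Proof.* The rational span of the frequencies of each block is invariant under ${\rm Gal}(\bar{\mathbb Q}/\mathbb Q)$. It suffices to show that these seven spaces are irreducible and pairwise non-isomorphic, with dimensions $1,1,1,1,1,2,2$. Their sum is then direct.

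For the monopole and the scalar blocks, the squared frequency is $n_j/(6n_0)$, where $n_0=379\cdot6481$. Table I gives:

| Mode | $n_j$ | Odd part mod 8 |
|---|---|---|
| monopole | $36\cdot2456299$ | 3 |
| $G_g$ | $5^3\cdot241343$ | 3 |
| $G_u$ | $56897797$ | 5 |
| $H_u$ | $2\cdot8298911$ | 7 |
| $T_{2u}$ | $2^3\cdot7206489$ | 1 |

The last column and the parity of the power of 5 show that no ratio of two $n_j$ is a rational square. The five lines therefore carry distinct characters.

For the two larger blocks, Table I gives the following reductions of $\det(X^2-M)$:

| Block | mod 7 | mod 13 |
|---|---|---|
| $H_g$ | $X^4-4X^2+5$ | $X^4-7X^2+3$ |
| $T_{1u}$ | $X^4-2X^2+3$ | $X^4$ |

Modulo 7, the constant term and the discriminant in $X^2$ are nonresidues in both cases. Both quartics are therefore irreducible mod 7, and each Galois group contains a 4-cycle. The square of this cycle changes the sign of every root. So the span of the roots contains no invariant rational line, and it is irreducible of dimension two.

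The $H_g$ quartic is separable mod 13, so 13 is unramified in its splitting field. For $T_{1u}$, the prime 13 divides $M_{11}$ and $M_{22}$, and divides $M_{12}^2$ exactly once. That quartic is Eisenstein, so 13 ramifies. The splitting fields differ, and the two representations are not isomorphic.

For the last assertion, choose an integer $b>0$ such that all $b\nu_j$ are algebraic integers. The product of the conjugates of $b(k\cdot\nu+l)$ is a nonzero integer, and each conjugate is $O(|k|+|l|)$. This gives the Diophantine bound. ∎

**Lemma 4.** The set of $\eta\in[0,\eta_c)$ for which $\nu(\eta)$ is not Diophantine has Hausdorff dimension zero.

*Proof.* We use the sublevel-set method familiar from Pyartli [9]. Fix $\eta_1<\eta_c$. Consider the finite-dimensional space of analytic functions on $[0,\eta_1]$ spanned by 1 and the $\nu_j(\eta)$, with the supremum norm.

A function $f$ of norm one has a nonzero derivative of some order at each point. By compactness, the order is bounded by some $s_0\ge1$, and the derivative is bounded below on intervals of uniform length. It follows that $\{|f|<\varepsilon\}$ is covered by at most $C$ intervals of length $C\varepsilon^{1/s_0}$, uniformly in $f$.

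Now take $f=k\cdot\nu+l$ with $|k|+|l|=n$. Lemma 3 gives $\|f\|\ge|f(0)|\ge cn^{-\tau_0}$. For $\tau>\tau_0$, the set $\{|f|<n^{-\tau}\}$ is therefore covered by $C$ intervals of length $O(n^{-(\tau-\tau_0)/s_0})$.

There are $O(n^8)$ pairs $(k,l)$ for each $n$. The points lying in infinitely many of these sets thus form a set of dimension at most $9s_0/(\tau-\tau_0)$. A non-Diophantine point lies in infinitely many of them for every $\tau$. Let $\tau\to\infty$, and then let $\eta_1\uparrow\eta_c$ along a sequence. ∎

### Lifetimes: proof of Theorem 2

Near $\Gamma_E$ we use the Eckart frame, in which the Hamiltonian has the standard form [10]

$$H=\tfrac12|\mathbf p|^2+V+\tfrac12(\mathbf J-\boldsymbol\ell)\cdot\mu\,(\mathbf J-\boldsymbol\ell).$$

Here $\mathbf p$ denotes the 33 vibrational momenta. The body-frame angular momentum $\mathbf J$ has the rigid-body Poisson brackets and commutes with the vibrational variables. The matrix $\mu$ is analytic in the coordinates, and $\boldsymbol\ell$ is bilinear in the vibrational displacements and momenta.

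**Part (a).** Restrict to $\mathbf J=0$ and energy $E$. By Theorem 1(b), the return map of $\Gamma_E$ has an eigenvalue outside the unit circle. The unstable manifold theorem gives a trajectory off $\Gamma_E$ that approaches it exponentially as $t\to-\infty$. This proves (a).

**Part (b).** Let $\nu(\eta)$ be Diophantine with exponent $\tau$. By Lemma 4, this excludes only a set of energies of dimension zero. We adapt the usual normal-form estimate [11], allowing for the repeated frequencies and for $\mathbf J$.

*Reduction.* Let $z$ denote the 64 transverse coordinates and momenta. Symmetry gives $\mu=\mu_0(x)\mathbb 1+O(|z|)$. It also gives $\boldsymbol\ell=O(|z|^2)$, since $T_{1g}$ does not occur among the vibrations.

Introduce action-angle variables $(I,\varphi)$ for the monopole. The disturbed trajectory has energy $E'=E+O(\delta)$. Solve the energy relation for $I=-\mathcal K(z,\mathbf J,\varphi)$. Then $\mathcal K$ generates the motion of $(z,\mathbf J)$, with $\varphi$ as time.

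Put $\varrho=C_1\delta$, with $C_1$ a large constant. For complex $z,\mathbf J$ of size $O(\varrho)$, and $\varphi$ in a fixed complex strip,

$$\mathcal K={\rm const}+g(\varphi)\mathbf J^2+\mathcal K_2(z,\varphi)+F,\qquad F=O(\varrho^3).$$

Here $\mathcal K_2$ generates the linearized motion at energy $E$. The first two terms commute with $z$ and $\mathbf J$ and can be dropped.

By Lemma 2, a periodic linear canonical transformation brings $\mathcal K_2$ to $\sum_{j=1}^8\nu_jI_j$. Here $I_j=\sum|\zeta|^2$, the sum running over the complex amplitudes of the $j$th degenerate family.

*Norms.* Expand functions in monomials in $\zeta,\bar\zeta,\mathbf J$ and in harmonics $e^{il\varphi}$. Let $\|G\|_r$ be the sum of the moduli of the coefficients, weighted by $r^{\rm degree}$. Then $\|F\|_\varrho\le C\varrho^3$. For $0<\sigma<r\le1$, Cauchy's inequality gives

$$\frac1{n!}\|{\rm ad}_\chi^{\,n}G\|_{r-\sigma}\le\big(C\sigma^{-2}\|\chi\|_r\big)^n\|G\|_r . \tag{9}$$

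To see this, spend $\sigma/2$ of the radius on the derivatives of $\chi$ and $\sigma/2n$ on each successive bracket, and use $n^n\le e^nn!$.

*One step.* Set $N=\lfloor c\varrho^{-1/(\tau+2)}\rfloor$ and $\sigma=\varrho/2N$. Suppose that at some radius $r\le\varrho$ the Hamiltonian is $\mathcal K_2+Z+F$, where $Z$ commutes with every $I_j$. Initially $Z=0$.

Differentiation along the linear flow multiplies each monomial by $i(k\cdot\nu+l)$. Here $k_j$ is the difference between its degrees in the conjugate amplitudes of family $j$. Terms with $k=0$ commute with all the $I_j$.

Among the terms of $F$ of degree at most $4N$, add those with $(k,l)=0$ to $Z$. Remove the others by the time-one flow of a function $\chi$, obtained by dividing each by its factor $i(k\cdot\nu+l)$. The Diophantine bound gives $\|\chi\|_r\le CN^\tau\|F\|_r$.

On reducing the radius by $\sigma$, the terms of degree above $4N$ shrink by a factor at most $(1-1/2N)^{4N}\le e^{-2}$. By (9), the new remainder satisfies

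$$\|F_{\rm new}\|_{r-\sigma}\le\Big[e^{-2}+CN^\tau\sigma^{-2}\big(\|Z\|_r+\|F\|_r\big)\Big]\|F\|_r .$$

While $\|Z\|+\|F\|=O(\varrho^3)$, the bracket is at most $e^{-2}+CN^{\tau+2}\varrho$. This is below $\frac12$ if $c$ is small. The remainder is then halved at each step, which in turn keeps $\|Z\|$ below twice the initial norm of $F$.

*Conclusion.* After $N$ steps, $\|F\|_{\varrho/2}\le C2^{-N}\varrho^3$. The transformations are real and move points by a total of $O(N^{\tau+1}\varrho^2)=O(\varrho/N)$.

In the new variables $|\mathbf J|$ is constant, and $|dI_j/d\varphi|\le C2^{-N}\varrho^3$ as long as all variables are smaller than $\varrho/4$. Over $|\varphi|\le2^N$, each $I_j$ therefore changes by $O(\varrho^3)$. Since $C_1$ is large and $\delta$ is small, the trajectory cannot leave this domain during that time.

The energy relation then keeps $I$ within $O(\delta)$ of its value on $\Gamma_E$. As $\dot\varphi$ is bounded, (b) follows for any $a<1/(\tau+2)$. ∎

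## IV. SUMMARY

The linearized motion about the monopole oscillation of LJ-13 reduces exactly to Ince equations. There is a single change of linear stability, at $E_c=1.84577(2)\,\epsilon$, with no unstable window below it and no stable window above it. At that energy the $G_g$ mode locks to half the monopole frequency, while the cluster is still in the convex part of the icosahedral well. In the nonlinear dynamics, the same energy separates exponentially long survival, apart from a set of energies of dimension zero, from departure in logarithmic time.

These results concern the onset of the decay. We have not derived the damping coefficient of the fully developed irregular motion, and the constants in Theorem 2 are not evaluated. It also remains open whether slow diffusion eventually destroys a disturbed oscillation below $E_c$. Clusters with several shells, such as LJ-55, have more than one symmetric coordinate and need a different treatment.
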